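# ON ADAPTIVE CONTROL OF A GENERALIZED FALSE DISCOVERY RATE

Claude

*Autonomous unpublished manuscript*

Sarkar and Guo [*Ann. Statist.* **37** (2009) 1545–1565] gave two procedures controlling the $k$-FDR for independent $p$-values, and left open the validity of two closer imitations of their oracle procedure. We show that a symmetric monotone estimate of the number of true null hypotheses can be substituted into the oracle at every level if and only if it satisfies an inverse factorial moment condition. For Storey's estimate with parameter $\lambda$, the usual correction $+1$ must be raised to $k-\lambda(k-1)/2$, and this constant is sharp. Both open proposals fail in their unmodified form. We also improve each of the two original procedures, at the same level and without losing a rejection on any data set. When Storey's estimate is consistent, the improved critical values match those of the oracle asymptotically, uniformly in $k$, apart from the cap at $\lambda$ in the second procedure.

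**1. Introduction.** When many hypotheses are tested, an error rate that ignores fewer than $k$ false rejections permits more discoveries. Suppose that a procedure rejects $R$ of $n$ null hypotheses, and that $V$ of the rejected ones are true. The $k$-FWER [12] is $\Pr\{V\ge k\}$. Sarkar [13] proposed the smaller quantity

$$k\text{-FDR}=E(k\text{-FDP}),\qquad k\text{-FDP}=\frac{V\,I(V\ge k)}{R\vee1}, \tag{1.1}$$

which for $k=1$ is the false discovery rate (FDR) of Benjamini and Hochberg [1].

The procedures in [13] and [15] use the $k$-variate and bivariate null distributions of the $p$-values. Under independence, Sarkar and Guo [14] used the whole binomial distribution of the number of small null $p$-values. They described an oracle procedure, which needs the number $n_0$ of true null hypotheses, and two procedures that do not. We call the latter SG1 and SG2; to our knowledge they remain the benchmarks for this problem. The oracle involves $n_0$ both as a multiplier and as a binomial sample size. SG1 puts $n$ in both places, and SG2 estimates only the multiplier. Remark 4.1 of [14] discusses two less conservative adaptive procedures, for which no proof of control was obtained.

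Much more is known when $k=1$. An inverse moment condition ensures that an estimate of $n_0$ can be plugged in [2, 5], and it covers the estimate of Storey, Taylor and Siegmund [18]. Uniform improvements of the Benjamini–Hochberg procedure and of its adaptive versions appear in [6, 10, 17]. These methods make no use of the tolerance of $k-1$ false rejections.

For $k\ge2$ we prove three things. First, a moment condition of order $k$ is necessary and sufficient for the fully adaptive procedure to be valid at all levels. This leads to the answers to both questions in [14]. Second, the number $n$ in SG1 and SG2 can be replaced by a confidence bound that never exceeds $n$, with no reduction of the level. This strengthens Theorems 4.1 and 4.2 of [14]. Third, the resulting procedures approach the oracle over the whole range $2\le k\le n_0$, and the oracle's critical values of large rank are asymptotically the best possible.

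Section 2 gives the basic inequality. Plug-in procedures are treated in Section 3, the uniform improvements in Section 4, and the comparison with the oracle in Section 5. Section 6 notes some limitations. The proofs are collected in the Appendix.

**2. The $k$-FDR under a random threshold.** Throughout, $2\le k\le n$, $\alpha,\lambda\in(0,1)$ and $q=1-\lambda$. We write $(x)_k=x(x-1)\cdots(x-k+1)$ and $W=\#\{i:p_i>\lambda\}$. All functions are measurable, and monotonicity is coordinatewise. The following condition is weaker than that of [14].

*Assumption I.* The null $p$-values are independent of one another and of the vector of nonnull $p$-values, and each satisfies $\Pr(p_i\le t)\le t$ for all $t\in[0,1]$.

The $k$-FDR vanishes if $n_0<k$, so we suppose that $n_0\ge k$. The *Dirac-uniform configuration* is the one with uniform null $p$-values and all nonnull $p$-values equal to 0.

A stepup procedure with critical values $c_1\le\dots\le c_n$ rejects the hypotheses with the $R$ smallest $p$-values, where $R=\max\{r:p_{r:n}\le c_r\}$ and $\max\varnothing=0$. Let $G(j,N,t)=\Pr\{\mathrm{Bin}(N,t)\ge j\}$. For integers $m\ge k$, put

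$$\phi_m(t)=mt\,G(k-1,m-1,t),\qquad \phi_m^{-1}(x)=\max\{t\in[0,1]:\phi_m(t)\le x\}.$$

For real $x\ge k$, define $\phi_x(t)$ by making $1/\phi_x(t)$ a linear function of $1/(x)_k$ between consecutive integers. Then $\phi_x(t)$ is continuous and increasing in both arguments, and

$$\phi_x(t)\sim (x)_k\,t^k/(k-1)!\qquad\text{as }t\to0. \tag{2.1}$$

Define

$$\alpha_r(x)=\phi_x^{-1}\big((r\vee k)\alpha\big),\qquad \beta_r(M,w)=\lambda\,\phi_M^{-1}\Big(\frac{qM(r\vee k)\alpha}{\lambda(w+1)}\Big). \tag{2.2}$$

The oracle, SG1 and SG2 are the stepup procedures with critical values $\alpha_r(n_0)$, $\alpha_r(n)$ and $\beta_r(n,W)$, respectively.

THEOREM 2.1. *Let $U_1,\dots,U_m$, $m\ge k$, be i.i.d. $U(0,1)$, and put $V(t)=\#\{i:U_i\le t\}$ and $h(t)=V(t)I(V(t)\ge k)$. Let $\tau:[0,1]^m\to(0,1]$ be nonincreasing, and let $\nu:[0,1]^m\to[k,\infty)$ be symmetric and nondecreasing. Define*

$$\nu^0=\lim_{\varepsilon\downarrow0}\nu(\varepsilon,\dots,\varepsilon,U_{k+1},\dots,U_m),\qquad K=E\Big\{\frac{(m)_k}{(\nu^0)_k}\Big\}.$$

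*Then, with $\tau$ and $\nu$ evaluated at $(U_1,\dots,U_m)$,*

$$E\Big\{\frac{h(\tau)}{\phi_\nu(\tau)}\Big\}\le\max\Big\{K,\ 1-\frac{1-K}{k}\Big\}. \tag{2.3}$$

Taking $\nu\equiv m$ gives

$$E\{h(\tau)/\phi_m(\tau)\}\le1. \tag{2.4}$$

This special case is in substance Result A.2 of [14], in the form of the dependency control condition of [4]. The new feature of (2.3) is that $\nu$ may depend on the data.

**3. Plug-in estimates of $n_0$.** Let $\hat n_0:[0,1]^n\to[k,\infty)$ be a symmetric nondecreasing function of the $p$-values.

PROCEDURE A. Use the stepup procedure with critical values $\alpha_r(\hat n_0)$.

For $k\le m\le n$, let $K_m$ be the constant $K$ of Theorem 2.1 for $\nu(u_1,\dots,u_m)=\hat n_0(u_1,\dots,u_m,0,\dots,0)$.

THEOREM 3.1. *Under Assumption I, Procedure A satisfies*

$$k\text{-FDR}\le\alpha\max\{K_{n_0},\,1-(1-K_{n_0})/k\}.$$

*In the Dirac-uniform configuration, $\liminf_{\alpha\to0}k\text{-FDR}/\alpha\ge K_{n_0}$. Hence Procedure A controls the $k$-FDR at every level, for all distributions satisfying Assumption I, if and only if $K_m\le1$ for $k\le m\le n$.*

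The theorem and its proof are unchanged if the critical values are capped at $\lambda$.

We now turn to the proposals in Remark 4.1 of [14]. One substitutes $(W+1)/q$ for $n_0$ throughout the oracle, with a modification if one proves necessary. The other, formula (4.7) there, has critical values

$$\max\Big\{t\in[0,\lambda]:\frac{W+1}{q}\,t\,G(k-1,n-1,t)\le r\alpha\Big\}. \tag{3.1}$$

THEOREM 3.2. (i) *Procedure A with $\hat n_0=k\vee\{(W+c)/q\}$ controls the $k$-FDR under Assumption I for all $n$ and $\alpha$ if and only if*

$$c\ge c^*=k-\lambda(k-1)/2.$$

(ii) *If all $n$ $p$-values are null and i.i.d. uniform, the procedure (3.1) satisfies*

$$\liminf_{\alpha\to0}\frac{k\text{-FDR}}{\alpha}\ge\frac{n}{n-k+1}\,(1-\lambda^{n-k+1}).$$

*For every $k\ge2$ and $\lambda$, this exceeds 1 for all large $n$.*

REMARK 3.1. Failure also occurs at $\alpha=0.05$ and $\lambda=1/2$. Let all $p$-values be null and uniform. If $n=k=3$, then (3.1) rejects all three hypotheses exactly when $p_{3:3}^3\le0.075$, so its $k$-FDR is $0.075$.

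For Procedure A, take $n=3$, $k=2$ and $c=1$. On $\{W=0\}$ the last two critical values are $\sqrt{0.05}$ and $a=\sqrt{0.075}$. This event alone contributes $a^3+0.15(1/2-a)>0.054$ to the $k$-FDR.

**4. Improved procedures controlling the $k$-FDR.** Procedure A may reject less than SG1 or SG2 on a given data set, and the correction $c^*$ is costly when $k$ is comparable with $n_0$. The next two procedures avoid these drawbacks.

For an integer $w\ge0$, let $\bar n(w)$ be the solution $x\ge1$ of

$$x\Big\{q-\sqrt{\frac{\log(20x/\alpha)}{2x}}\Big\}=w+1. \tag{4.1}$$

The factor in braces is negative at $x=1$ and increases to $q$, so the solution is unique. The statistic $\bar n(W)$ is an upper confidence bound for $n_0$. Using such a bound for a nuisance parameter is a familiar device [3], but ordinarily its error probability must be subtracted from $\alpha$. No subtraction is needed here.

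Let $\alpha-\Delta$ be the probability that SG1 makes at least $k$ rejections when all $n$ $p$-values are i.i.d. uniform. By (2.4), $\Delta\ge0$.

PROCEDURE 1\*. Fix $\delta\in[0,\Delta]$. If the $\mathrm{Bin}(n,q)$ distribution function at $W$ exceeds $\delta$, put $M_1=n$. Otherwise put $M_1=n\wedge(k\vee\lceil\bar n(W)\rceil)$. Use the stepup procedure with critical values $\alpha_r(M_1)$.

THEOREM 4.1. *Procedure 1\* rejects every hypothesis rejected by SG1, and its $k$-FDR is at most $\alpha$ under Assumption I. If $n>k$ and $\alpha<1/2$, then*

$$\Delta\ge\delta_n=\frac{\alpha^2(1-2\alpha)}{6n^4}, \tag{4.2}$$

*so that $\delta=\delta_n$ is an allowed choice.*

The separate treatment of the case $n_0=n$ follows an idea in [17]. The bound (4.2) is special to $k\ge2$, since Simes' identity [16] gives $\Delta=0$ when $k=1$.

PROCEDURE 2\*. Put $M_2=n\wedge\{k\vee(\lceil\bar n(W)\rceil-W)\}$. Use the stepup procedure with critical values $\beta_r(M_2,W)$.

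THEOREM 4.2. *For all $\alpha,\lambda\in(0,1)$, Procedure 2\* rejects every hypothesis rejected by SG2, and its $k$-FDR is at most $\alpha$ under Assumption I.*

REMARK 4.1. Suppose that $n=10{,}000$, $\alpha=0.05$, $\lambda=1/2$, $\delta=\delta_n$, $k\le4000$ and $W=4000$. The value $10{,}000$ is then replaced by $M_1=8508$ in SG1 and by $M_2=4508$ in SG2.

**5. Comparison with the oracle.** Fix $\alpha$ and $\lambda$, and consider a sequence of problems with $n_0\to\infty$. The values $n\ge n_0$ and $2\le k\le n_0$ may vary arbitrarily.

THEOREM 5.1. *Suppose that $W/(qn_0)\to1$ in probability. Then each of the following ratios tends to 1 in probability, uniformly in $r$:*

(i) *$\alpha_r(M_1)/\alpha_r(n_0)$, provided that $\alpha<1/2$, $n>k$ and $\delta\ge\delta_n$;*

(ii) *$\beta_r(M_2,W)/\{\lambda\wedge\alpha_r(n_0)\}$;*

(iii) *$\alpha_r((W+c^*)/q)/\alpha_r(n_0)$, provided that $k=o(n_0)$.*

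The condition on $W$ holds if the null $p$-values are i.i.d. uniform and only $o_P(n_0)$ nonnull $p$-values exceed $\lambda$. The original procedures do not have this property. Suppose that $k\to\infty$, $k\le\lambda n_0$ and $n_0/n\to\pi_0$. By (A.13) below, the $k$th critical values of SG1 and SG2 are asymptotically $\pi_0$ and $(\lambda\pi_0)\vee\alpha$ times that of the oracle. For $\pi_0=0.8$, $\lambda=1/2$ and $\alpha=0.05$, these factors are $0.8$ and $0.4$. For Procedures 1\* and 2\* they are both 1.

At large ranks no further constant factor can be gained, even when $n_0$ is known.

THEOREM 5.2. *Suppose that nonrandom critical values $c_1\le\dots\le c_n<1$ give a stepup procedure with $k$-FDR at most $\alpha$ whenever Assumption I holds with $n_0$ true null hypotheses. If $r\to\infty$ and $k\le r\le n\wedge\{n-n_0+(k\vee r\alpha)\}$, then*

$$\limsup c_r/\alpha_r(n_0)\le1.$$

**6. Concluding remarks.** For small $k$, Procedure A has the advantage of a bounded correction to $W$. Procedures 1\* and 2\* use a margin of order $\sqrt{n_0\log n_0}$, so they may coincide with SG1 and SG2 in small problems.

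Theorem 5.2 does not cover bounded ranks. Indeed, (4.2) shows that the oracle itself need not exhaust the level in finite samples. Our comparisons are analytical, and we make no claim for dependent null $p$-values.

## APPENDIX: PROOFS

Write $m=n_0$ and $l=k-1$. In proving control we condition on the nonnull $p$-values. We represent each null $p$-value as $p_i=Q_i(U_i)$, where $Q_i$ is its quantile function and the $U_i$ are i.i.d. uniform. Then $Q_i$ is nondecreasing and $p_i\ge U_i$. The critical values of all three procedures are nonincreasing in the $p$-values. Hence $R$ and the critical value of rank $R\vee k$ are nonincreasing functions of the $U_i$.

We use the following standard facts.

* (F1) If $f$ is nondecreasing and $g$ is nonincreasing in a family of independent variables, and both are bounded, then $E(fg)\le Ef\,Eg$ [7].
* (F2) $\Pr\{\mathrm{Bin}(m,q)\le mq-x\}\le e^{-2x^2/m}$ for $x\ge0$ [9].
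* (F3) $G(l,N,t)\ge1/2$ if $Nt\ge l$, because an integer binomial mean is a median [11].
* (F4) Let $S$ be a sum of $N$ independent Bernoulli variables with $ES=\mu$, let $B\sim\mathrm{Bin}(N,\mu/N)$, and let $j$ be an integer. Then $\Pr(S\le j)\le\Pr(B\le j)$ if $j\le\mu-1$, and the reverse inequality holds if $j\ge\mu$ [8, Theorem 4].

By (4.1) and (F2),

$$\bar n(w)\le m\iff w+1\le d_m:=qm-\sqrt{\tfrac m2\log\tfrac{20m}{\alpha}},\qquad \Pr\{\mathrm{Bin}(m,q)\le d_m\}\le\frac{\alpha}{20m}. \tag{A.1}$$

Let $B_N\sim\mathrm{Bin}(N,t)$, $N\ge l$, and put $\theta_N(t)=\Pr(B_N=l\mid B_N\ge l)$. Since $1/\theta_N$ is a polynomial in $t/(1-t)$ with positive coefficients, $\theta_N$ is nonincreasing in $t$. Differentiating the binomial tail gives

$$\operatorname{Cov}\{B_N,I(B_N\ge l)\}=t(1-t)\frac{\partial}{\partial t}G(l,N,t)=l(1-t)\Pr(B_N=l). \tag{A.2}$$

**A.1. Proof of Theorem 2.1.** We begin with a supporting line inequality.

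RESULT A.1. *Put $\kappa(t)=\{1+l\theta_m(t)\}/k$. For all real $x\ge k$ and $0<t\le1$,*

$$\frac{\phi_m(t)}{\phi_x(t)}\le1+\kappa(t)\Big\{\frac{(m)_k}{(x)_k}-1\Big\}.$$

PROOF. By continuity we may take $t<1$. We show that $1/\phi_x$ is concave in $1/(x)_k$. For integers $j\ge k$ we have $\phi_j=E\{B_jI(B_j\ge k)\}$. Adding one trial gives

$$\phi_{j+1}-\phi_j=t\{\Pr(B_j\ge l)+l\Pr(B_j=l)\}=\phi_{j+1}\frac{1+l\theta_j}{j+1}.$$

The slope of the linear piece for $x\in[j,j+1]$ is therefore

$$S_j=\frac{1/\phi_j-1/\phi_{j+1}}{1/(j)_k-1/(j+1)_k}=\frac{1+l\theta_j}{k}\,\frac{(j)_k}{\phi_j},\qquad\text{and}\qquad\frac{S_{j+1}}{S_j}=\frac{(1+l\theta_{j+1})(j-l\theta_j)}{(1+l\theta_j)(j-l)}.$$

Concavity means that $S_{j+1}\ge S_j$, which is equivalent to

$$(\theta_j-\theta_{j+1})(j-l\theta_j)\le(1+l\theta_j)(1-\theta_j). \tag{A.3}$$

First,

$$\theta_{j+1}=\frac{(1-t)\Pr(B_j=l)+t\Pr(B_j=l-1)}{\Pr(B_j\ge l)+t\Pr(B_j=l-1)}\ge(1-t)\theta_j.$$

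Second, the binomial distribution is log-concave and so has a nondecreasing hazard rate. Thus $\Pr(B_j\ge l+i\mid B_j\ge l)\le(1-\theta_j)^i$. Summing over $i\ge1$ and using (A.2),

$$jt+l(1-t)\theta_j-l=E(B_j-l\mid B_j\ge l)\le(1-\theta_j)/\theta_j.$$

This rearranges to $t\theta_j(j-l\theta_j)\le(1+l\theta_j)(1-\theta_j)$. Since $\theta_j-\theta_{j+1}\le t\theta_j$, (A.3) follows. The result now says that the concave function lies below the line extending its piece for $x\in[m,m+1]$. $\square$

To prove the theorem, we may assume that $\tau$ takes values in a finite set $\mathcal T\subset(0,1]$. The general case follows by applying this case to $\lceil j\tau\rceil/j$ and using Fatou's lemma.

Let $Y_i$ be the $l$th smallest of the $U_j$, $j\ne i$, and let $F(t)=G(l,m-1,t)$ be its distribution function. Then

$$h(t)=\sum_{i=1}^mI(U_i\vee Y_i\le t),\qquad\Pr(U_i\vee Y_i\le t)=\phi_m(t)/m.$$

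Fix $i$. Take independent uniforms $\xi,\zeta_0,\dots,\zeta_{k-2},\eta_1,\dots,\eta_{m-k}$, and put $y_t=F^{-1}(\xi F(t))$. Form a vector $X^t$ whose $i$th coordinate is $t\zeta_0$ and whose other coordinates are

$$y_t\zeta_1,\dots,y_t\zeta_{k-2},\qquad y_t,\qquad y_t+(1-y_t)\eta_j\quad(1\le j\le m-k). \tag{A.4}$$

These are arranged by an independent uniform permutation, the same for every $t$. Then $X^t$ has the law of $(U_1,\dots,U_m)$ given $U_i\vee Y_i\le t$. It is nondecreasing in $t$ and in each of the underlying uniforms. Also $\nu(X^t)\ge\nu^0$ almost surely, where $\nu^0$ is computed from the $\eta_j$.

Let $T=\max\{t\in\mathcal T:\tau(X^t)\ge t\}$. Since $\tau(X^t)$ is nonincreasing in $t$, the equality $\tau(X^t)=t$ forces $t=T$. With $Z=(m)_k/(\nu^0)_k$, Result A.1 gives

$$mE\Big\{\frac{I(U_i\vee Y_i\le\tau)}{\phi_\nu(\tau)}\Big\}=E\sum_{t\in\mathcal T}I\{\tau(X^t)=t\}\frac{\phi_m(t)}{\phi_{\nu(X^t)}(t)}\le E\frac{\phi_m(T)}{\phi_{\nu^0}(T)}\le1+E\{\kappa(T)(Z-1)\}.$$

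Given the permutation, $T$ and $Z$ are nonincreasing in the underlying uniforms, so $\kappa(T)$ is nondecreasing. By (F1), the right side is at most $1+(K-1)E\kappa(T)$. As $1/k\le\kappa\le1$, averaging over $i$ proves (2.3).

**A.2. Proof of Theorem 3.1.** Take $\tau=\alpha_{R\vee k}(\hat n_0)$ and $\nu=\hat n_0(U_1,\dots,U_m,0,\dots,0)$, so that $\nu\le\hat n_0(p)$. We have $V\le V(\tau)$, and $\phi_\nu(\tau)\le R\alpha$ when $V\ge k$. Thus $k\text{-FDP}\le\alpha h(\tau)/\phi_\nu(\tau)$, and Theorem 2.1 gives the upper bound.

For the lower bound, consider more generally critical values $c_r(p)$ that are symmetric and nonincreasing in $p$. Suppose that, for $r\ge k$,

$$c_r(p)^k/\alpha\to(k-1)!\,r/D(p)\qquad\text{as }\alpha\to0.$$

By (2.1), Procedure A has this form with $D=(\hat n_0)_k$.

In the Dirac-uniform configuration, put $r=n-m+k$ and fix $\varepsilon\in(0,1)$. For a set $J$ of $k$ null indices, let $p^J$ be $p$ with the coordinates in $J$ replaced by $\varepsilon$. Let $C_J$ be the event that all other null $p$-values exceed $\varepsilon$. The $\binom mk$ events

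$$C_J\cap\{p_j\le\varepsilon\wedge c_r(p^J)\text{ for all }j\in J\}$$

are disjoint and equally likely. On each of them $c_r(p)\ge c_r(p^J)$, so $V\ge k$ and $k\text{-FDP}\ge k/r$. By Fatou's lemma,

$$\liminf_{\alpha\to0}\frac{k\text{-FDR}}{\alpha}\ge\liminf_{\alpha\to0}\frac{k}{r\alpha}\binom mkE\big[I(C_J)\{\varepsilon\wedge c_r(p^J)\}^k\big]\ge E\Big\{\frac{(m)_kI(C_J)}{D(p^J)}\Big\}. \tag{A.5}$$

For Procedure A, the last expression increases to $K_m$ as $\varepsilon\downarrow0$.

**A.3. Proof of Theorem 3.2.** (i) In the definition of $K_m$ we have $W\sim\mathrm{Bin}(m-k,q)$. Writing $\hat n_0(w)$ for the estimate at $W=w$,

$$K_m=\sum_{w=0}^{m-k}\Pr\{\mathrm{Bin}(m,q)=w+k\}\,L(w),\qquad L(w)=\frac{(w+k)_k}{q^k(\hat n_0(w))_k}.$$

Whenever $(w+c)/q\ge k$, and in particular for all $w$ if $c\ge c^*$,

$$L(w)=\prod_{j=0}^{k-1}\frac{w+k-j}{w+c-jq}.$$

At $c=c^*$, the numerator and denominator factors form arithmetic progressions with the same center $w+(k+1)/2$. Their spacings are $1$ and $q<1$. Pairing factors symmetric about the center gives $L(w)\le1$. Hence $K_m\le1$ for all $c\ge c^*$.

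If $c<c^*$, then $L(w)=1+k(c^*-c)/w+O(w^{-2})$. For large $m$, therefore,

$$K_m\ge\Big\{1+\frac{k(c^*-c)}{2m}\Big\}\Pr\{\mathrm{Bin}(m,q)\ge qm/2\}>1$$

by (F2). Theorem 3.1 gives both assertions.

(ii) Apply (A.5) with $m=n$ and $D=(n-1)_{k-1}(W+1)/q$, and let $\varepsilon\downarrow0$. The bound becomes $nq\,E\{1/(W+1)\}$ with $W\sim\mathrm{Bin}(n-k,q)$, which is the stated expression.

**A.4. Proof of Theorem 4.1.** The inclusion of rejections follows from $M_1\le n$. Note also that $M_1$ is nondecreasing in $W$.

Suppose first that $m<n$. By (A.1), $M_1\ge m+1$ outside an event of probability at most $\alpha/(20m)$. When $M_1\ge m+1$ we have $\phi_{M_1}\ge(1+1/m)\phi_m$. Thus (2.4), with $\tau=\alpha_{R\vee k}(M_1)$, gives

$$k\text{-FDR}\le\frac{m\alpha}{m+1}+\frac{\alpha}{20m}\le\alpha.$$

If $m=n$, the procedure differs from SG1 with probability at most $\delta$. Hence $k\text{-FDR}=\Pr(R\ge k)\le\alpha-\Delta+\delta\le\alpha$.

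It remains to prove (4.2). Apply SG1 to $n$ i.i.d. uniforms, and write $\alpha_r=\alpha_r(n)$, so that $\phi_n(\alpha_r)=r\alpha$ for $r\ge k$. Let $C=\{R\le k,\ V(\alpha_{k+1})=k\}$. Inequality (2.4) with $\tau=\alpha_{R\vee(k+1)}$ reads

$$\Pr(R>k)+\frac{k}{k+1}\Pr(C)\le\alpha.$$

Given $C$, the $k$ smallest $p$-values are distributed as a uniform sample on $[0,\alpha_{k+1}]$. So $\Pr(R=k)=(\alpha_k/\alpha_{k+1})^k\Pr(C)$, and

$$\Delta\ge\Pr(R=k)\Big\{\frac{k}{k+1}\Big(\frac{\alpha_{k+1}}{\alpha_k}\Big)^k-1\Big\}. \tag{A.6}$$

We bound the two factors in turn. By (A.2), $t\phi_n'(t)/\phi_n(t)=1+l\theta_{n-1}(t)\le k$. Put $\theta=\theta_{n-1}(\alpha_k)$. Integrating over $[\alpha_k,\alpha_{k+1}]$ gives $(\alpha_{k+1}/\alpha_k)^{1+l\theta}\ge1+1/k$. Since $\alpha_k\ge k\alpha/n$,

$$\frac{1-\theta}{\theta}\ge\frac{(n-k)\alpha_k}{k(1-\alpha_k)}\ge\frac\alpha n,$$

so $1-\theta\ge\alpha/(2n)$. The expression in braces in (A.6) is therefore at least

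$$(1+1/k)^{l(1-\theta)/k}-1\ge\frac{l(1-\theta)}{k(k+1)}\ge\frac{\alpha}{6n^2}.$$

Next, (F3) gives $\phi_n(k/n)\ge k/2$, so $\alpha_k<k/n$. As $\phi_n(t)/t^k$ is nonincreasing, $(n\alpha_k/k)^k\le2\alpha$. It follows that $1-n\alpha_k/k\ge(1-2\alpha)/k$.

The $\mathrm{Bin}(n,\alpha_k)$ probabilities decrease from $k$ onward, so $k\alpha=\phi_n(\alpha_k)\le n^2\Pr\{V(\alpha_k)=k\}$. Also $\alpha_{k+j}\le\alpha_k+j\alpha_k/k$, because $\phi_n(t)/t$ is increasing.

Simes' inequality [16] states that $\Pr(U_{j:N}\le jx\text{ for some }j)\le Nx$ for $N$ i.i.d. uniforms. Applied to the $n-k$ values above $\alpha_k$, it gives

$$\Pr\{R>k\mid V(\alpha_k)=k\}\le\frac{(n-k)\alpha_k}{k(1-\alpha_k)}\le\frac{n\alpha_k}{k}.$$

Hence $\Pr(R=k)\ge\alpha(1-2\alpha)/n^2$, and (4.2) follows from (A.6).

**A.5. Proof of Theorem 4.2.** We condition on the number of null $p$-values above $\lambda$. We then show that the loss when the confidence bound fails is covered by the saving when it holds.

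Put $\bar v(w)=\bar n(w)-w-1$. By (4.1), $\bar v(w)$ is increasing, while $\bar v(w)/(w+1)$ is decreasing and exceeds $\lambda/q$. The value of $M_2-1$ at $W=w$ is

$$N(w)=\big\lceil(n-1)\wedge\{l\vee\bar v(w)\}\big\rceil.$$

Thus $N(w)$ is nondecreasing, and

$$\frac{N(w)}{w+1}\ge\frac{N(w')-1}{w'+1}\qquad\text{for }w<w'. \tag{A.7}$$

For $r\ge k$, the critical value is $\lambda u_r(w)$, where $u_r(w)$ is the largest $u\le1$ satisfying

$$\frac{\lambda(w+1)}{q}\,u\,G(l,N(w),u)\le r\alpha. \tag{A.8}$$

Equality holds if $u_r(w)<1$. The function $u_r(w)$ is nondecreasing in $r$ and nonincreasing in $w$. Since $N(w)\le n-1$, the inclusion of rejections follows.

Write

$$v(w)=m-1-w,\qquad\gamma_r(w)=G(l,N(w),u_r(w)),\qquad\rho_r(w)=G(l,v(w),u_r(w)).$$

Call $w\in\{0,\dots,m-1\}$ *good* if $v(w)<N(w)$ and *bad* if $v(w)>N(w)$. Every bad value is smaller than every good value, and $m-1$ is good.

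RESULT A.2. *For fixed $0<t\le1$ and $g_N=G(l,N,t)$, the sequence $N(1-g_N)/g_N$ is nonincreasing for $N\ge l$.*

PROOF. Take $t<1$. The conditional means of $B_N$ on $\{B_N\ge l\}$ and on its complement differ by at least 1. By (A.2),

$$g_N(1-g_N)\le l(1-t)\Pr(B_N=l)=(N-l+1)\,t\Pr(B_N=l-1)\le N(g_{N+1}-g_N).$$

Hence $g_N(1-g_{N+1})\le N(g_{N+1}-g_N)$, which is the assertion. $\square$

RESULT A.3. *Let $w$ be bad and $r\ge k$. Then $\gamma_r(w)\ge\alpha/2$. If, in addition, $w'$ is good and $v(w')\ge l$, then*

$$1-\gamma_r(w)\le3\,\frac{1-\rho_r(w')}{\rho_r(w')}.$$

PROOF. We omit arguments and use primes for quantities at $w'$. Since $w$ is bad, $N<n-1$, and so $N\ge\bar v(w)\ge\lambda(w+1)/q$. If $\gamma<1/2$, then $u<1$, and $Nu<l$ by (F3). Equality in (A.8) gives $l\gamma\ge r\alpha$, so $\gamma\ge\alpha$. This proves the first claim.

The second claim is immediate if $\gamma\ge\rho'$. Suppose that $\gamma<\rho'$. It is enough to show that $\rho'\le3/4$.

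We have $\rho'\le G(l,N'-1,u')\le\gamma'$ and $u\ge u'$. Therefore $N'-1>N\ge l$. Also $u<1$, so (A.8) yields $(w+1)u\gamma\ge(w'+1)u'\gamma'$, and hence $(w+1)u\ge(w'+1)u'$. By (A.7), $Nu\ge\mu:=(N'-1)u'$.

If $\mu\ge l$, then (F4), with some success probabilities equal to 0, gives

$$\gamma\ge G(l,N,\mu/N)\ge G(l,N'-1,u')\ge\rho',$$

a contradiction. Thus $\mu<l$. Using both parts of (F4),

$$\rho'\le G\Big(l,N'-1,\frac{l}{N'-1}\Big)\le G\Big(l,l+1,\frac{l}{l+1}\Big)=\Pr\Big\{\mathrm{Bin}\Big(l+1,\frac1{l+1}\Big)\le1\Big\}\le\Pr\{\mathrm{Bin}(2,\tfrac12)\le1\}=\frac34.\quad\square$$

*Reduction.* Fix a null index $i$. Let $\tilde R$ be the maximum of $k$ and the number of rejections when $p_i$ is set to 0. Among the $m-1$ variables $U_j$, $j\ne i$, let $\tilde W$ be the number exceeding $\lambda$, and let $Y$ be the $l$th smallest.

If $H_i$ is rejected, then $p_i\le\lambda$, and setting $p_i=0$ changes neither $W$ nor $R$. If also $V\ge k$, then $R=\tilde R$, and $U_i\vee Y\le\lambda u_{\tilde R}(\tilde W)$ because $\tilde W\le W$.

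Put $b_j=\Pr\{\mathrm{Bin}(m,q)=j\}$, so that $mq\Pr(\tilde W=w)/(w+1)=b_{w+1}$. Integrating out $U_i$ and using (A.8), the contribution of $H_i$ to the $k$-FDR is at most

$$\frac\alpha m\sum_{w=0}^{m-1}b_{w+1}A(w),\qquad A(w)=E\Big[\frac{I\{Y\le\lambda u_{\tilde R}(w)\}}{\gamma_{\tilde R}(w)}\,\Big|\,\tilde W=w\Big]. \tag{A.9}$$

We show that the sum is at most 1.

Realize all these conditional laws on one space. Take a random ordering of the $m-1$ indices and independent uniforms $\xi_j$. Given $w$, set $U_j=\lambda+q\xi_j$ for the first $w$ indices and $U_j=\lambda\xi_j$ for the rest. The resulting value $R_w$ of $\tilde R$ is nonincreasing in $w$.

Let $E_w$ be the event in the indicator in (A.9). Put $P_w=1-\Pr(E_w)$, $\Gamma_w=\gamma_{R_w}(w)$ and $\Pi_w=\rho_{R_w}(w)$. Then

$$A(w)=1-P_w+E\{I(E_w)(1-\Gamma_w)/\Gamma_w\}.$$

If $v(w)<l$, then $P_w=1$ and $A(w)=0$. Otherwise we claim that

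$$E\{I(E_w)(1-\Pi_w)/\Pi_w\}\le P_w. \tag{A.10}$$

To see this, represent the $v(w)$ variables below $\lambda$, as in (A.4), as nondecreasing functions of the uniform variable $\xi=G(l,v(w),Y/\lambda)$ and of independent auxiliary variables. Given everything except $\xi$, we have $\Pi_w=g(\xi)$ with $g$ positive and nonincreasing, and $E_w\subset\{\xi\le g(\xi)\}$. If $\xi^*=\sup\{x:x\le g(x)\}$, then $g\ge\xi^*$ on $(0,\xi^*)$. Hence $E\{I(E_w)/\Pi_w\}\le1$, which is (A.10).

*Values that are not bad.* If $l\le v(w)\le N(w)$, Result A.2 and (A.10) give $A(w)\le1-\{1-v(w)/N(w)\}P_w$. So $A(w)\le1$ whenever $w$ is not bad. For good $w$ we have $1-v/N\ge1/(v+1)\ge1/m$. Writing $P_*$ for the minimum of $P_w$ over good values,

$$A(w)\le1-P_*/m\qquad\text{for good }w. \tag{A.11}$$

*Bad values.* Let $w'$ be a good value attaining $P_*$, and let $w$ be bad. Then $R_w\ge R_{w'}$. If $v(w')\ge l$, Result A.3 gives $1-\Gamma_w\le3(1-\Pi_{w'})/\Pi_{w'}$. Use this bound on $E_{w'}$ and the bound 1 off it. By (A.10), $E(1-\Gamma_w)\le4P_*$. The same inequality is trivial if $v(w')<l$. Since $\Gamma_w\ge\alpha/2$,

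$$A(w)\le1+8P_*/\alpha\qquad\text{for bad }w. \tag{A.12}$$

*Summation.* Let $b_{\rm good}$ and $b_{\rm bad}$ be the sums of $b_{w+1}$ over good and bad $w$. A bad value has $\bar n(w)\le m$, so $b_{\rm bad}\le\alpha/(20m)$ by (A.1). A value that is not good either has $\bar n(w)\le m$, or has $v(w)=n-1$ and hence $w=0$. As $b_1\le(1-1/m)^{m-1}\le1/2$, we get $b_0+b_{\rm good}\ge1/2-1/40>2/5$. By (A.11) and (A.12),

$$\sum_wb_{w+1}A(w)\le1+P_*\Big\{\frac8\alpha\,b_{\rm bad}-\frac{b_0+b_{\rm good}}m\Big\}\le1.$$

Summing (A.9) over the $m$ null indices completes the proof.

**A.6. Proof of Theorem 5.1.** Consider integers $M\ge k$ with $M\to\infty$, and numbers $x$ with $x/k$ bounded away from 0. If $k$ is fixed and $x\to x_0<\infty$, the Poisson limit shows that $M\phi_M^{-1}(x)$ tends to the root $y$ of $y\Pr\{\mathrm{Poisson}(y)\ge l\}=x_0$. If instead $z=k\vee x\to\infty$, then

$$\phi_M^{-1}(x)\sim1\wedge(z/M). \tag{A.13}$$

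Indeed, $\phi_M(y/M)=yG(l,M-1,y/M)$. For $y=(1+\varepsilon)z\le M$, Chebyshev's inequality shows that the factor $G$ tends to 1, so $\phi_M(y/M)>x$ eventually. For $y=(1-\varepsilon)(M\wedge z)$, we have $\phi_M(y/M)\le y\le x$ when $x\ge k$. When $x<k$, the factor $G$ tends to 0 and $\phi_M(y/M)=o(k)<x$. This proves (A.13).

It suffices to prove the theorem for nonrandom sequences $W\sim qm$ and arbitrary sequences $r\ge k$. Equation (4.1) gives $\bar n(W)\sim m$. If the first clause of Procedure 1\* applies, then (F2) and $\delta\ge\delta_n$ give $W\ge qn-O(\sqrt{n\log n})$, so that $n\sim m$. In all cases, therefore,

$$M_1\sim m,\qquad M_2\sim k\vee\lambda m.$$

Passing to a subsequence, either $k$ and $r$ are constant or $k\vee r\alpha\to\infty$. In the first case, the Poisson limit gives (i) and (ii). In the second, (A.13) gives (i), and also

$$\beta_r(M_2,W)\sim\lambda\wedge\Big(\frac{\lambda k}{M_2}\vee\frac{r\alpha}m\Big)\sim\lambda\wedge\frac{k\vee r\alpha}m\sim\lambda\wedge\alpha_r(m).$$

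For (iii), the estimate $\hat n_0=(W+c^*)/q$ satisfies $\hat n_0\sim m$, and $\alpha_r(\hat n_0)$ lies between $\alpha_r(\lceil\hat n_0\rceil)$ and $\alpha_r(\lfloor\hat n_0\rfloor)$. The argument for (i) applies to both bounds.

**A.7. Proof of Theorem 5.2.** Put $z=k\vee r\alpha$, and suppose that $c_r\ge(1+3\varepsilon)\alpha_r(m)$ along a subsequence, for some $\varepsilon>0$. Since $c_r<1$, (A.13) gives $mc_r\ge(1+2\varepsilon)z$ eventually.

Let the null $p$-values be uniform. Set $\lceil r-z\rceil\le n-m$ of the nonnull $p$-values equal to 0 and the others equal to 1. With probability tending to 1, at least $(1+\varepsilon)z$ null $p$-values lie below $c_r$. On this event $R\ge r$, all of these null hypotheses are rejected, and

$$k\text{-FDP}\ge\frac{(1+\varepsilon)z}{r+1+\varepsilon z}.$$

As $z\ge r\alpha$, the lower limit of the $k$-FDR is at least $(1+\varepsilon)\alpha/(1+\varepsilon\alpha)>\alpha$, a contradiction.
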